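\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\bs\boldsymbol
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sV}{\mathscr V_2}
\newcommand{\sW}{\mathscr W_2}
\newcommand{\sB}{\mathscr B}
\newcommand{\sX}{\mathscr X}
\newcommand{\bD}{\mathbf D}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\bz}{\bs z}
\newcommand{\bff}{\bs f}
\newcommand{\bg}{\bs g}
\newcommand{\br}{\bs r}
\newcommand{\bp}{\bs p}
\newcommand{\be}{\bs e}
\newcommand{\eps}{\varepsilon}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\begin{document}

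\title[Well-posedness of thick flows]{A short proof of well-posedness\\ for viscous and inviscid thick flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thick fluid is an incompressible fluid whose deformation rate cannot exceed a threshold. Rodrigues and Santos proved that the corresponding evolution variational inequalities have strong and weak solutions, with generalised Lagrange multipliers, for every viscosity $\nu\ge0$, and that the solutions are unique and stable when $\nu>0$. We give a short self-contained proof, based on one time discretisation, one comparison estimate and the Hahn--Banach theorem. The viscous and inviscid cases are treated together, so uniqueness, stability and the existence of quasi-variational solutions follow for $\nu=0$ as well.
\end{abstract}

\maketitle

\section{Introduction}

Some shear thickening fluids stiffen so abruptly that they can be modelled by a maximal admissible shear rate. Their velocity $\bu=\bu(x,t)$ then obeys the constraint $|\bD\bu|\le\psi$, where $\bD\bu$ is the symmetric part of $\nabla\bu$ and $\psi=\psi(x,t)>0$. Stationary flows of this kind were studied in \cite{DS}. The evolution problem for these \emph{thick fluids} was formulated as a variational inequality in \cite{R}, and it is one of the problems with constraints on the derivatives considered in \cite{MRS} and \cite{ARS}. Rodrigues and Santos \cite{RS} recently treated convective flows, with or without viscosity, for thresholds that are only continuous in time. Our purpose is to give a simpler proof of their main result.

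Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, $Q_T=\Omega\times(0,T)$ and $\nu\ge0$. Formally, the velocity, the pressure $\pi$ and a multiplier $\lambda$ solve
\begin{equation}\label{formal}
\begin{cases}
\partial_t\bu-\nabla\cdot\big((\nu+\lambda)\bD\bu-\bu\otimes\bu\big)+\nabla\pi=\bff,\qquad\nabla\cdot\bu=0,\\
|\bD\bu|\le\psi,\qquad\lambda\ge0,\qquad\lambda(|\bD\bu|-\psi)=0
\end{cases}
\end{equation}
in $Q_T$, with $\bu=\bs0$ on $\partial\Omega$ and $\bu(0)=\bu^0$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\bs L^2(\Omega)$, and $\|\cdot\|_Q$ for the norm of $\bs L^2(Q_T)$. Matrices carry the Euclidean norm. Let $\V_p$ be the space of solenoidal fields in $\bs W^{1,p}_0(\Omega)$, let $\HH$ be the closure of $\V_2$ in $\bs L^2(\Omega)$, and let $\langle\cdot,\cdot\rangle$ be the duality between $\V_2'$ and $\V_2$. We use the spaces
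\[
\sV=L^2(0,T;\V_2),\qquad\sW=\{\bv\in\sV:\partial_t\bv\in\sV'\}\subset C([0,T];\HH),
\]
the convex sets
\[
\K_g=\{\bw\in\V_2:|\bD\bw|\le g\text{ a.e.\ in }\Omega\},\qquad
\sK_\psi=\{\bv\in\sV:|\bD\bv|\le\psi\text{ a.e.\ in }Q_T\},
\]
and the operator defined, for bounded $\bu\in\V_2$, by
\[
\langle A\bu,\bw\rangle=\nu(\bD\bu,\bD\bw)-(\bu\otimes\bu,\nabla\bw).
\]

A \emph{strong solution} with data $(\bff,\bu^0,\psi)$ is a field $\bu\in H^1(0,T;\HH)$ such that $\bu(0)=\bu^0$, $\bu(t)\in\K_{\psi(t)}$ for all $t$ and, for a.e.\ $t$,
\begin{equation}\label{strong}
\langle\partial_t\bu+A\bu-\bff,\bw-\bu\rangle\ge0\qquad\forall\,\bw\in\K_{\psi(t)}.
\end{equation}
A \emph{weak solution} is a field $\bu\in\sK_\psi$ such that
\begin{equation}\label{weak}
\int_0^T\langle\partial_t\bv+A\bu-\bff,\bv-\bu\rangle\ge-\tfrac12\|\bv(0)-\bu^0\|^2\qquad\forall\,\bv\in\sK_\psi\cap\sW.
\end{equation}

The main result of \cite{RS} consists of its Theorems 2.1, 2.4, 3.1, 3.4, 4.1 and 4.2. For every $\nu\ge0$ there is a strong solution if $\psi\in W^{1,\infty}(0,T;L^\infty(\Omega))$, and a weak one if $\psi\in C([0,T];L^\infty(\Omega))$. Both solve \eqref{formal} with a multiplier $\lambda\in L^\infty(Q_T)'$. For $\nu>0$ they are unique and depend continuously on the data. We prove all these assertions for every $\nu\ge0$, using only textbook facts on Sobolev spaces and functional analysis.

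In Section 2 we construct strong solutions by minimising a quadratic functional at each time step. Comparing the minimiser with a multiple of the previous step gives the only estimate that is needed. This replaces the exponential penalisation, the $q$-Laplacian regularisation and the vanishing viscosity limit of \cite{RS}. The scheme is a variant of Moreau's catching-up algorithm \cite{Mo}; for time discretisation under gradient constraints see also \cite{HRS}. Rescaling a field to move it between convex sets is a standard device \cite{FK,GKN,MRS,R}, and our stability proof is a shortened form of the one in \cite{R,RS}. It reaches $\nu=0$ because the convective term is estimated through $\bD\bu$ alone, as in the classical weak--strong uniqueness argument for the Euler equations \cite[Section 4.4]{L}.

In Section 3 we turn to weak solutions. Their uniqueness is proved in \cite{RS} by regularising two solutions in time, mixing them with a cut-off and taking three successive limits. Instead, we test a weak solution $\bu$ with the strong solution of a problem containing a friction term that pulls it towards $\bu$. A single inequality, \eqref{key}, then shows that $\bu$ is a limit of strong solutions. This adapts Minty's resolvent argument \cite{Mi}. The closest earlier statement that we know is the description of the constrained time derivative as a maximal monotone operator, approximated by strong solutions, in \cite[Theorems 2.2 and 2.3]{GKN}; we do not use it.

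In Section 4 we obtain the multiplier from the velocity, once this is known, by a Hahn--Banach extension. In \cite{RS}, which builds on \cite{ARS}, the product $\lambda\bD\bu$ has to be identified as a weak* limit in the dual of $\bs L^\infty(Q_T)$ in four separate cases. Here no limit of multipliers is taken. Duality is a familiar source of multipliers for stationary gradient constraints (see, for instance, \cite{GMP}), and it is again \eqref{key} that makes it available for weak solutions of the evolution problem.

Finally, in Section 5, we deduce the existence of quasi-variational solutions by the Schauder argument of \cite[Theorem 5.1]{RS}, which now also applies to $\nu=0$. We do not revisit the other application made in \cite{RS}, a contraction criterion for thresholds of product form.

\section{Strong solutions by time discretisation}

We fix $\nu\ge0$ and two constants $0<\psi_*\le\psi^*$, and we consider data with
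\begin{equation}\label{data}
\psi\in C([0,T];L^\infty(\Omega)),\quad\psi_*\le\psi\le\psi^*,\quad\bff\in\bs L^2(Q_T),\quad\bu^0\in\K_{\psi(0)}.
\end{equation}
For strong solutions we also require that, for some $L\ge0$,
\begin{equation}\label{lip}
\|\psi(t)-\psi(s)\|_\infty\le L\psi_*|t-s|\qquad\forall\,s,t\in[0,T],
\end{equation}
which is the case if $\psi\in W^{1,\infty}(0,T;L^\infty(\Omega))$.

By the inequalities of Korn and Sobolev, $\K_{\psi^*}$ is bounded in $\V_p$ for all $p<\infty$, and $M=\sup\{\|\bw\|_\infty:\bw\in\K_{\psi^*}\}$ is finite. Hence every field in $\sK_\psi\cap C([0,T];\HH)$, and in particular every solution found below, belongs to $L^\infty(0,T;\V_p)\cap C([0,T];\bs L^p(\Omega))$ for all $p<\infty$. By Rellich's theorem, $\K_{\psi^*}$ and $\K_{\psi(t)}$ are compact in $\HH$. For thresholds $g_1,g_2\ge\psi_*$ we clearly have
\begin{equation}\label{scale}
\|g_1-g_2\|_\infty\le\delta\psi_*\quad\Longrightarrow\quad\K_{g_2}\subset(1+\delta)\K_{g_1}.
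\end{equation}

Let $\bu,\bv\in\K_{\psi^*}$ and $\bw=\bu-\bv$. Since $((\bu\cdot\nabla)\bw,\bw)=0$,
\[
\big((\bu\cdot\nabla)\bu-(\bv\cdot\nabla)\bv,\bw\big)=(\bw\otimes\bw,\bD\bv)=-\big((\bw\cdot\nabla)\bw,\bv\big).
\]
The second expression is at least $-\psi^*\|\bw\|^2$. The third is at least $-\sqrt2M\|\bw\|\|\bD\bw\|$, because $\|\nabla\bw\|=\sqrt2\|\bD\bw\|$. Thus, with $\kappa=\min\{\psi^*,M^2/\nu\}$, which means $\kappa=\psi^*$ if $\nu=0$,
\begin{equation}\label{mono}
\langle A\bu-A\bv,\bw\rangle\ge\tfrac\nu2\|\bD\bw\|^2-\kappa\|\bw\|^2,\qquad\langle A\bu,\bu\rangle=\nu\|\bD\bu\|^2.
\end{equation}

The existence theorem allows a friction term, which will be used in Section 3.

\begin{theorem}\label{Tstrong}
Assume \eqref{data} and \eqref{lip}, and let $\alpha\ge0$. There is a field $\bu$ which is a strong solution with data $(\bff-\alpha\bu,\bu^0,\psi)$. In particular, there is a strong solution with data $(\bff,\bu^0,\psi)$.
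\end{theorem}

\begin{proof}
For $h>0$ put $\rho=1/(1+Lh)$. By \eqref{lip} and \eqref{scale},
\begin{equation}\label{rho}
\rho\,\K_{\psi(s)}\subset\K_{\psi(t)}\qquad\text{if }|t-s|\le h.
\end{equation}
Let $h=T/N$, $I_k=((k-1)h,kh]$ and $\bz_0=\bu^0$. For $k=1,\dots,N$ set
\[
\bg_k=\frac1h\int_{I_k}\bff\,dt-(\bz_{k-1}\cdot\nabla)\bz_{k-1}-\alpha\bz_{k-1},
\]
and let $\bz_k$ minimise the continuous convex functional
\[
\bw\mapsto h\Big\|\frac{\bw-\bz_{k-1}}h-\bg_k\Big\|^2+\nu\|\bD\bw\|^2
\]
over the bounded closed convex set $\K_{\psi(kh)}\subset\V_2$. All the $\bz_k$ lie in $\K_{\psi^*}$, so $\sum_kh\|\bg_k\|^2$ is bounded independently of $h$. By \eqref{rho}, the field $\rho\bz_{k-1}$ is a competitor, and $0\le1-\rho\le Lh$. Therefore
\[
h\Big\|\frac{\bz_k-\bz_{k-1}}h-\bg_k\Big\|^2+\nu\|\bD\bz_k\|^2\le h\big(L\|\bz_{k-1}\|+\|\bg_k\|\big)^2+\nu\|\bD\bz_{k-1}\|^2.
\]
Summing over $k$, we see that the piecewise affine interpolants $\bu_h$, with $\bu_h(kh)=\bz_k$, are bounded in $H^1(0,T;\HH)$. They take values in the compact set $\K_{\psi^*}$. By the Arzel\`a--Ascoli theorem, along a subsequence, $\bu_h\to\bu$ in $C([0,T];\HH)$ and $\partial_t\bu_h\rightharpoonup\partial_t\bu$ in $\bs L^2(Q_T)$, and $\bu(0)=\bu^0$.

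Let $\overline\bu_h$, $\underline\bu_h$, $\bg^h$ be equal to $\bz_k$, $\bz_{k-1}$, $\bg_k$ on $I_k$. The first two differ from $\bu_h$ by at most $\sqrt h\|\partial_t\bu_h\|_Q$ in $\HH$. So they converge to $\bu$ in $\HH$, uniformly in $t$, and, being bounded, weakly in $\sV$. From $\rho\overline\bu_h(t)\in\K_{\psi(t)}$ we get $\bu(t)\in\K_{\psi(t)}$. The fields $(\underline\bu_h\cdot\nabla)\underline\bu_h=\nabla\cdot(\underline\bu_h\otimes\underline\bu_h)$ are bounded in $\bs L^2(Q_T)$ and converge as distributions, whence $\bg^h\rightharpoonup\bff-(\bu\cdot\nabla)\bu-\alpha\bu$ in $\bs L^2(Q_T)$.

If $\bv\in\sK_\psi$, then $\rho\bv(t)\in\K_{\psi(kh)}$ for a.e.\ $t\in I_k$, and the first order conditions for the minimisers give
\[
\int_0^T(\partial_t\bu_h-\bg^h,\rho\bv-\overline\bu_h)+\nu\int_0^T(\bD\overline\bu_h,\rho\bD\bv)\ge\nu\|\bD\overline\bu_h\|_Q^2.
\]
Each product on the left has a weakly and a strongly convergent factor, and the right side is weakly lower semicontinuous. Hence
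\[
\int_0^T\langle\br,\bv-\bu\rangle\le0,\qquad\text{where }\br=\bff-\alpha\bu-\partial_t\bu-A\bu\in\sV'.
\]
Let $t\in(0,T)$ be a Lebesgue point of $\br$ and of $\langle\br,\bu\rangle$, and let $\bw\in\K_{\psi(t)}$. By \eqref{rho} we may take $\bv=\rho\bw$ on $(t,t+h)$ and $\bv=\bu$ elsewhere. Dividing by $h$ and letting $h\to0$ yields $\langle\br(t),\bw-\bu(t)\rangle\le0$.
\end{proof}

For a strong solution with data $(\bff,\bu^0,\psi)$, we call $\br=\bff-\partial_t\bu-A\bu$ its \emph{reaction}. Testing \eqref{strong} with $\bw/(1+\delta)$, where $\delta\ge0$, gives
\begin{equation}\label{react}
\langle\br,\bw-\bu\rangle\le\delta\langle\br,\bu\rangle\qquad\forall\,\bw\in(1+\delta)\K_{\psi(t)},\ \text{a.e. }t.
\end{equation}
The right side is controlled by the energy balance, which does not involve $L$:
\begin{equation}\label{energy}
\int_0^t\langle\br,\bu\rangle=\tfrac12\|\bu^0\|^2-\tfrac12\|\bu(t)\|^2+\int_0^t\big((\bff,\bu)-\nu\|\bD\bu\|^2\big)\le E(\bff),
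\end{equation}
where $E(\bff)=\frac12M^2|\Omega|+M|Q_T|^{1/2}\|\bff\|_Q$.

\begin{theorem}\label{Tstab}
For $i=1,2$, let $\bu_i$ be a strong solution with data $(\bff_i,\bu_i^0,\psi_i)$ satisfying \eqref{data}. Then $\bw=\bu_1-\bu_2$ satisfies, for all $t\in[0,T]$,
\begin{equation}\label{stab}
\|\bw(t)\|^2+\nu\int_0^t\|\bD\bw\|^2\le e^{(1+2\kappa)t}\Delta,
\end{equation}
where, with $C_0=2\big(E(\bff_1)+E(\bff_2)\big)/\psi_*$,
\[
\Delta=\|\bff_1-\bff_2\|_Q^2+\|\bu_1^0-\bu_2^0\|^2+C_0\|\psi_1-\psi_2\|_\infty.
\]
In particular, the strong solution is unique for every $\nu\ge0$.
\end{theorem}

\begin{proof}
Let $\br_i$ be the reactions and $\delta=\|\psi_1-\psi_2\|_\infty/\psi_*$. By \eqref{scale} and \eqref{react},
\begin{align*}
\tfrac12\tfrac{d}{dt}\|\bw\|^2+\langle A\bu_1-A\bu_2,\bw\rangle
&=(\bff_1-\bff_2,\bw)+\langle\br_1,\bu_2-\bu_1\rangle+\langle\br_2,\bu_1-\bu_2\rangle\\
&\le(\bff_1-\bff_2,\bw)+\delta\langle\br_1,\bu_1\rangle+\delta\langle\br_2,\bu_2\rangle.
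\end{align*}
Integrating and using \eqref{mono} and \eqref{energy}, we bound the left side of \eqref{stab} by $\Delta+(1+2\kappa)\int_0^t\|\bw\|^2$. Gr\"onwall's inequality concludes the proof.
\end{proof}

\begin{remark}
For $\nu>0$, the constants of \cite[Theorem 2.4]{RS} satisfy $C_\nu\ge1+2\kappa$ and $C_*\ge C_0$, so \eqref{stab} contains the first estimate of that theorem. The second one concerns $\sup_t\|\bw(t)\|^2+\nu\|\bD\bw\|_Q^2$, which \eqref{stab} bounds by $2e^{(1+2\kappa)T}\Delta$. This is at most twice the bound $(1+C_\nu Te^{C_\nu T})\Delta$ printed there, and some additional factor is necessary. Indeed, compare $\bs0$ with the decaying flow generated by a small circular Stokes eigenfunction in a disc. As $\nu\to\infty$ the quantity above tends to $\frac32\Delta$, while the printed bound tends to $(1+Te^T)\Delta$, which is smaller for small $T$.
\end{remark}

\section{Weak solutions as limits of strong solutions}

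We now assume only \eqref{data}. Let $\widetilde\psi_n$ be the piecewise affine interpolant of $\psi$ in time with step $T/n$, so that $\eps_n=\|\widetilde\psi_n-\psi\|_\infty\to0$, and set
\[
\psi_n=\max\{\psi_*,\widetilde\psi_n-\eps_n\},\qquad\delta_n=2\eps_n/\psi_*,\qquad\bu_n^0=\bu^0/(1+\delta_n).
\]
Each $\psi_n$ satisfies \eqref{lip} for some $L$, and
\begin{equation}\label{psin}
\psi_*\le\psi_n\le\psi\le(1+\delta_n)\psi_n,\qquad\bu_n^0\in\K_{\psi_n(0)}.
\end{equation}
By an \emph{approximating sequence} we mean the strong solutions $\bu_n$ with data $(\bff_n,\bu_n^0,\psi_n)$, for some sequence $\bff_n\to\bff$ in $\bs L^2(Q_T)$, for instance $\bff_n=\bff$. We denote their reactions by $\br_n$.

\begin{theorem}\label{Tweak}
Assume \eqref{data}. Every approximating sequence converges to a weak solution $\bu\in C([0,T];\HH)$ with $\bu(0)=\bu^0$, in the sense that
\begin{equation}\label{conv}
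\bu_n\to\bu\text{ in }C([0,T];\HH),\qquad\bu_n\rightharpoonup\bu\text{ in }\sV,\qquad A\bu_n\to A\bu\text{ in }\sV'.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{stab}, $\bu_n$ is a Cauchy sequence in $C([0,T];\HH)$, and so is $\nu\bD\bu_n$ in $\bs L^2(Q_T)$. The $\bu_n$ lie in the weakly compact set $\sK_\psi\subset\sV$ and $|\bu_n|\le M$. This gives \eqref{conv} and $\bu\in\sK_\psi$. If $\bv\in\sK_\psi\cap\sW$, then $\bv_n=\bv/(1+\delta_n)\in\sK_{\psi_n}$, so $\langle\br_n,\bv_n-\bu_n\rangle\le0$ and
\begin{align*}
\int_0^T\langle\partial_t\bv_n+A\bu_n-\bff_n,\bv_n-\bu_n\rangle
&=\int_0^T\langle\partial_t(\bv_n-\bu_n)-\br_n,\bv_n-\bu_n\rangle\\
&\ge-\tfrac12\|\bv_n(0)-\bu_n^0\|^2.
\end{align*}
Letting $n\to\infty$ we obtain \eqref{weak}.
\end{proof}

The same computation, without the index $n$, shows that a strong solution is a weak one. The next lemma is the converse of Theorem \ref{Tweak} and the central step of the proof.

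\begin{lemma}\label{Lkey}
Assume \eqref{data}. Every weak solution $\bu\in\sK_\psi$ is the limit, in the sense of \eqref{conv}, of an approximating sequence such that
\begin{equation}\label{gap}
\int_0^T\langle\br_n,\bu-\bu_n\rangle\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\kappa+1$. Theorem \ref{Tstrong}, applied with the force $\bff+\alpha\bu$, provides strong solutions $\bu_n$ with data $(\bff_n,\bu_n^0,\psi_n)$, where
\[
\bff_n=\bff+\alpha(\bu-\bu_n).
\]
Since $|\bu-\bu_n|\le2M$, the numbers $E(\bff_n)$ are bounded. By \eqref{psin} we may take $\bv=\bu_n$ in \eqref{weak}. As $\partial_t\bu_n-\bff=\alpha(\bu-\bu_n)-A\bu_n-\br_n$, this gives
\[
\alpha\|\bu-\bu_n\|_Q^2+\int_0^T\langle A\bu-A\bu_n,\bu-\bu_n\rangle-\tfrac12\|\bu_n^0-\bu^0\|^2\le\int_0^T\langle\br_n,\bu-\bu_n\rangle.
\]
We use \eqref{mono} on the left and, since $\bu\in(1+\delta_n)\sK_{\psi_n}$, \eqref{react} and \eqref{energy} on the right:
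\begin{equation}\label{key}
\|\bu-\bu_n\|_Q^2-\tfrac12\|\bu_n^0-\bu^0\|^2\le\int_0^T\langle\br_n,\bu-\bu_n\rangle\le\delta_nE(\bff_n).
\end{equation}
This proves \eqref{gap} and $\|\bu-\bu_n\|_Q\to0$. Hence $\bff_n\to\bff$, so $\bu_n$ is an approximating sequence, and its limit in Theorem \ref{Tweak} is $\bu$.
\end{proof}

\begin{theorem}\label{Tuniq}
Under \eqref{data}, for every $\nu\ge0$, the weak solution is unique in $\sK_\psi$. Moreover, \eqref{stab} holds for weak solutions.
\end{theorem}

\begin{proof}
Approximate two weak solutions by Lemma \ref{Lkey}, apply Theorem \ref{Tstab} to the approximations and let $n\to\infty$. This gives \eqref{stab}, and uniqueness is the case of equal data.
\end{proof}

\section{Generalised Lagrange multipliers}

Let $\sB$ be the space of all $\bv\in\sV$ with $\bD\bv\in\bs L^\infty(Q_T)$. It contains the space $L^\infty(0,T;\V_\infty)$ of test fields used in \cite{RS}. We write $\llangle\cdot,\cdot\rrangle$ for the duality between $L^\infty(Q_T)'$ and $L^\infty(Q_T)$. The conditions on $\lambda\in L^\infty(Q_T)'$ in \eqref{formal} mean that
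\begin{equation}\label{compl}
\lambda\ge0,\qquad\llangle\lambda,(|\bD\bu|-\psi)\phi\rrangle=0\quad\forall\,\phi\in L^\infty(Q_T).
\end{equation}

\begin{lemma}\label{LHB}
Let $\Lambda$ be a linear functional on a subspace $\sX\subset\sB$, and suppose that it attains its maximum over $\sX\cap\sK_\psi$ at $\bu$. Then there is $\lambda\in L^\infty(Q_T)'$ satisfying \eqref{compl} and
\[
\Lambda(\bv)=\llangle\lambda,\bD\bu:\bD\bv\rrangle\qquad\forall\,\bv\in\sX.
\]
\end{lemma}

\begin{proof}
Let $m=\Lambda(\bu)\ge0$. By homogeneity, $\Lambda(\bv)\le m\|\bD\bv/\psi\|_\infty$ on $\sX$. The Hahn--Banach theorem gives a linear functional $\Xi$ on the matrix fields $\bs\xi\in\bs L^\infty(Q_T)$ with
\[
\Xi(\bs\xi)\le m\|\bs\xi\|_\infty,\qquad\Xi(\bD\bv/\psi)=\Lambda(\bv)\quad\forall\,\bv\in\sX.
\]
Put $\be=\bD\bu/\psi$ and define $\mu\in L^\infty(Q_T)'$ by $\mu(\phi)=\Xi(\phi\be)$. Then $|\be|\le1$ and $\mu(1)=\Xi(\be)=m$.

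If $|\bs\xi|\le1$, then $\big|\bs\xi+(1-|\bs\xi|)\be\big|\le1$, so $\Xi(\bs\xi)+m-\mu(|\bs\xi|)\le m$. By homogeneity, $|\Xi(\bs\xi)|\le\mu(|\bs\xi|)$ for all $\bs\xi$. Hence $\mu\ge0$, and $2\,\Xi(\bs\xi)\le\mu(1+|\bs\xi|^2)$. For $\bs\xi=\be+s\bs\eta$, with $\bs\eta\in\bs L^\infty(Q_T)$, this reads
\[
0\le\mu(1-|\be|^2)\le2s\big(\mu(\be:\bs\eta)-\Xi(\bs\eta)\big)+s^2\mu(|\bs\eta|^2)\qquad\forall\,s\in\R.
\]
It follows that $\mu(1-|\be|^2)=0$ and $\Xi(\bs\eta)=\mu(\be:\bs\eta)$. Define $\llangle\lambda,\phi\rrangle=\mu(\phi/\psi^2)$. The second identity is the representation of $\Lambda$. The first gives \eqref{compl}, because $\mu\ge0$ and $0\le\psi-|\bD\bu|\le\psi^*(1-|\be|^2)$.
\end{proof}

\begin{theorem}\label{Tmult}
Assume \eqref{data}, let $\nu\ge0$ and let $\bu$ be the weak solution. There is $\lambda\in L^\infty(Q_T)'$ satisfying \eqref{compl} and, for all $\bv\in\sB\cap\sW$,
\begin{multline}\label{mweak}
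(\bu(T),\bv(T))-\int_0^T\langle\partial_t\bv,\bu\rangle+\int_0^T\langle A\bu,\bv\rangle+\llangle\lambda,\bD\bu:\bD\bv\rrangle\\
=\int_0^T(\bff,\bv)+(\bu^0,\bv(0)).
\end{multline}
If \eqref{lip} also holds, then $\bu$ is the strong solution and $\lambda$ can be chosen so that
\begin{equation}\label{mstrong}
\int_0^T\langle\partial_t\bu+A\bu,\bv\rangle+\llangle\lambda,\bD\bu:\bD\bv\rrangle=\int_0^T(\bff,\bv)\qquad\forall\,\bv\in\sB.
\end{equation}
\end{theorem}

\begin{proof}
Under \eqref{lip}, $\bu$ is the strong solution by Theorems \ref{Tstrong} and \ref{Tuniq}. By \eqref{strong}, Lemma \ref{LHB} applies to $\Lambda(\bv)=\int_0^T\langle\br,\bv\rangle$ on $\sX=\sB$. This gives \eqref{mstrong}, and \eqref{mweak} follows by integration by parts.

In general, take the sequence of Lemma \ref{Lkey} and set
\[
\sX=(\sB\cap\sW)+\R\bu,\qquad\Lambda(\bv)=\lim_n\int_0^T\langle\br_n,\bv\rangle.
\]
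For $\bv\in\sB\cap\sW$, integration by parts in time and \eqref{conv} show that the limit exists and that
\[
\Lambda(\bv)=\int_0^T\big(\langle\bff-A\bu,\bv\rangle+\langle\partial_t\bv,\bu\rangle\big)+(\bu^0,\bv(0))-(\bu(T),\bv(T)).
\]
By \eqref{conv} and the identity in \eqref{energy}, $\int_0^T\langle\br_n,\bu_n\rangle$ converges to some $m$. By \eqref{gap}, $\Lambda(\bu)$ exists too, and equals $m$. So $\Lambda$ is a linear functional on $\sX$. For $\bv\in\sX\cap\sK_\psi$, \eqref{psin} and \eqref{react} give
\[
\int_0^T\langle\br_n,\bv\rangle\le(1+\delta_n)\int_0^T\langle\br_n,\bu_n\rangle,
\]
whence $\Lambda(\bv)\le\Lambda(\bu)$. Lemma \ref{LHB} now yields \eqref{compl} and \eqref{mweak}.
\end{proof}

\section{Quasi-variational solutions for $\nu\ge0$}

We finally let the threshold depend on the flow. Set $\mathscr Y=\sV$ if $\nu>0$, and $\mathscr Y=\bs L^2(Q_T)$ if $\nu=0$. On the bounded closed convex set $\sK_{\psi^*}\subset\mathscr Y$ we consider a continuous map
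\begin{equation}\label{Psi}
\Psi:\sK_{\psi^*}\to C([0,T];L^\infty(\Omega)),\qquad\psi_*\le\Psi[\bv]\le\psi^*,
\end{equation}
with relatively compact range. The maps allowed in \cite[Theorem 5.1]{RS} have these properties. Since $\Psi[\bv](0)$ may vary with $\bv$, we impose no compatibility condition on $\bu^0$.

\begin{theorem}
Let $\nu\ge0$, $\bff\in\bs L^2(Q_T)$, $\bu^0\in\HH$, and let $\Psi$ be as above. There are $\bu\in\sK_{\psi^*}\cap C([0,T];\HH)$ and $\lambda\in L^\infty(Q_T)'$ such that, with $\psi=\Psi[\bu]$, we have $\bu\in\sK_\psi$ and \eqref{weak}, \eqref{compl} and \eqref{mweak} hold. Moreover, $\bu(0)$ is the projection of $\bu^0$ onto $\K_{\psi(0)}$ in $\HH$, so that $\bu(0)=\bu^0$ whenever $\bu^0\in\K_{\psi(0)}$.
\end{theorem}

\begin{proof}
For $\psi$ as in \eqref{data}, let $\bp_\psi$ be that projection, characterised by
\begin{equation}\label{proj}
(\bu^0-\bp_\psi,\bw-\bp_\psi)\le0\qquad\forall\,\bw\in\K_{\psi(0)},
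\end{equation}
and let $S(\psi)$ be the weak solution with data $(\bff,\bp_\psi,\psi)$. Given $\psi_1$ and $\psi_2$, put $\delta=\|\psi_1-\psi_2\|_\infty/\psi_*$ and test each inequality \eqref{proj} with the other projection divided by $1+\delta$. The sum gives
\[
\|\bp_{\psi_1}-\bp_{\psi_2}\|^2\le\delta\sum_{i=1,2}(\bu^0-\bp_{\psi_i},\bp_{\psi_i})\le\tfrac\delta2\|\bu^0\|^2.
\]
By Theorem \ref{Tuniq}, $S$ is therefore continuous with values in $\mathscr Y$. So $S\circ\Psi$ is a continuous map of $\sK_{\psi^*}$ into itself with relatively compact range, and it has a fixed point $\bu$ by Schauder's theorem.

Let $\psi=\Psi[\bu]$ and $\bp=\bp_\psi=\bu(0)$. By \eqref{scale}, every $\bv\in\sK_\psi\cap C([0,T];\HH)$ has $\bv(0)\in\K_{\psi(0)}$, and so $(\bu^0-\bp,\bv(0)-\bu(0))\le0$. This implies $\|\bv(0)-\bp\|\le\|\bv(0)-\bu^0\|$, hence \eqref{weak}. It also shows that Lemma \ref{LHB} applies to $\bv\mapsto\Lambda(\bv)+(\bu^0-\bp,\bv(0))$, where $\Lambda$ is the functional on $(\sB\cap\sW)+\R\bu$ built in the proof of Theorem \ref{Tmult} for the data $(\bff,\bp,\psi)$. This gives \eqref{compl} and \eqref{mweak}.
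\end{proof}

\end{document}
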